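\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\lin}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[definition]{Question}
\newtheorem{construction}[definition]{Construction}

\begin{document}
\title{Non-inscribable neighborly polytopes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, for every $d\geq 4$, simplicial neighborly $d$-polytopes that cannot be realized with all vertices on a sphere.
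This disproves Firsching's conjecture that all $2$-neighborly simplicial polytopes are inscribable, and it answers a question of Gonska and Padrol.
Examples exist for every large number $n$ of vertices, and they have at least $n^{\lfloor d/2\rfloor n(1-o(1))}$ labeled combinatorial types.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Previous results}
In 1832 Steiner \cite{S32} asked whether every polytope is combinatorially equivalent to one with all vertices on a sphere.
Steinitz \cite{S28} gave counterexamples in dimension $3$, and the inscribable $3$-polytopes were later characterized by Hodgson, Rivin and Smith \cite{HRS92}.

In higher dimensions only a few obstructions are known.
\begin{itemize}
\item A polytope is not inscribable if its graph has an independent set containing more than half of the vertices, see Gr\"unbaum and Jucovi\v{c} \cite{GJ74}.
\item A stacked polytope is not inscribable if its dual tree has a node of degree at least $4$, see Gonska and Ziegler \cite{GZ13}.
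\item Duals of cyclic $d$-polytopes, $d\ge4$, are not inscribable if they have many facets, see Chen and Padrol \cite{CP17}. Doolittle et al.\ \cite{DLLSSZ20} showed that $d+4$ facets suffice, using an obstruction based on Miquel's circle theorem.
\end{itemize}
None of these applies to a simplicial polytope with a complete graph.

For such polytopes the evidence has pointed the other way.
Cyclic polytopes are inscribable.
Padrol \cite{P13} constructed $n^{\lfloor d/2\rfloor n(1-o(1))}$ labeled types of neighborly $d$-polytopes with $n$ vertices, and Gonska and Padrol \cite{GP16} inscribed all of them.
They asked whether every (even-dimensional) neighborly polytope is inscribable.
Firsching \cite{F17} inscribed all simplicial neighborly $d$-polytopes with at most $n$ vertices for $(d,n)=(4,11)$, $(5,10)$, $(6,11)$ and $(7,11)$.
This led him to conjecture that every $2$-neighborly simplicial polytope is inscribable \cite[Conj.~1]{F17}.
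The two problems appear as Questions 6 and 7 in the survey of Padrol and Ziegler \cite{PZ16}; see also \cite[Sect.~8]{CP17}.
A more recent computational approach to inscribability is \cite{CGHW25}.
We are not aware of an earlier counterexample to either statement.

\subsection{Our contributions}
We show that both statements fail in every dimension $d\geq4$: there are simplicial neighborly $d$-polytopes that are not inscribable (Theorem~\ref{main}).
Such a polytope is $j$-neighborly for all $j\le\lfloor d/2\rfloor$, so no stronger neighborliness assumption can repair the conjecture.
We also show that the lower bound of \cite{GP16} for the number of inscribable neighborly polytopes holds, in its asymptotic form, for the non-inscribable ones.
The polars of our examples are simple polytopes that are not circumscribable.
No computer calculations are used.

The examples consist of points on the moment curve together with many clusters of five points $c_1,\dots,c_5$, which we call gadgets.
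The bending of a gadget at $c_3$ is directed towards one place on the curve, and its bending at $c_2$ and $c_4$ towards another.
Suppose that in an inscribed realization these two places are in a suitable position.
Then, after a stereographic projection, the gadget satisfies
\[
\|c_3-c_2\|<\|c_4-c_3\|\qquad\text{and}\qquad\|c_4-c_3\|<\|c_3-c_2\|,
\]
which is absurd.
We include so many gadgets that, by pigeonhole arguments, every realization has one in suitable position.

Several ingredients are borrowed.
The gadgets are perturbations in the spirit of the sewing constructions of Shemer \cite{S82} and Padrol \cite{P13}, and Proposition~\ref{chain} is a variant of Padrol's Gale sewing.
We rely on the rigidity of even-dimensional neighborly polytopes \cite{S82,S88} and on the stereographic dictionary of Brown \cite{B79}.
Inequalities are extracted from three-term Grassmann--Pl\"ucker relations, as in the biquadratic final polynomials of Bokowski and Richter \cite{BR90}.

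\subsection{Remaining questions}
The number of vertices of our examples is computable but enormous, since it involves a hypergraph Ramsey number.
We do not determine the size of a smallest example.
In dimension $4$ it has at least $12$ vertices by \cite{F17}.
\begin{question}
How many vertices does a smallest non-inscribable neighborly $4$-polytope have?
\end{question}
\begin{question}
For fixed $d\geq4$, does the proportion of inscribable types among the simplicial neighborly $d$-polytopes with $n$ vertices tend to $0$?
\end{question}

\section{Methods for constructing neighborly polytopes and obstructing inscriptions}
\setcounter{subsection}{-1}
\subsection{Definitions and notations}
Throughout, we fix
\[
e=2k\geq4,\qquad D=e-2,\qquad \eps=\frac1{6D}.
\]
A point $p\in\R^e$ is represented by the vector $(1,p)\in\R^{e+1}$ or by a positive multiple of it.

\begin{definition}[neighborly, inscribable]
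A $d$-polytope is \emph{$j$-neighborly} if any $j$ of its vertices form a face, and \emph{neighborly} if this holds for $j=\lfloor d/2\rfloor$.
It is \emph{inscribable} if some combinatorially equivalent polytope has all its vertices on a sphere.
\end{definition}

\begin{definition}[positive sequence]
A sequence of vectors in an $N$-dimensional real vector space is \emph{positive} if the determinants of any $N$ members, taken in increasing order, are non-zero and all have the same sign.
We write $[T]$ for the absolute value of the determinant of a set $T$ of $N$ members, and $[Tpq]$ for $[T\cup\{p,q\}]$.
\end{definition}

The reverse of a positive sequence is positive.
By Cramer's rule, the linear dependence among $N+1$ members has alternating signs.
For members $p<q<u<w$ and a set $T$ of $N-2$ further members, the Grassmann--Pl\"ucker relation reads
\begin{equation}\label{ptolemy}
[Tpu][Tqw]=[Tpq][Tuw]+[Tpw][Tqu].
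\end{equation}
Dropping one term on the right, we obtain
\begin{equation}\label{mono}
\frac{[Tqu]}{[Tqs]}<\frac{[Tpu]}{[Tps]}\qquad\text{if $p<q<u$, and $s<p$ or $s>u$.}
\end{equation}

\begin{definition}[balanced, inseparable]
A finite set of at least $e+2$ vectors in $\R^{e+1}$ with positive first coordinates is \emph{balanced} if any $e+2$ of them have, up to scaling, exactly one linear dependence, and this dependence has $k+1$ positive and $k+1$ negative coefficients.
We call these dependences \emph{circuits}.
Two of the vectors are \emph{inseparable} if they have opposite signs in every circuit that contains both.
\end{definition}

A balanced set is the vertex set of a simplicial neighborly $e$-polytope.
Indeed, it is in general position, and a set of at most $k$ points that is not a face would contain the negative part of a circuit.

\begin{theorem}[{Shemer \cite{S82}, Sturmfels \cite[Th.~4.2]{S88}}]\label{rigid}
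The face lattice of a neighborly $e$-polytope, $e$ even, determines the signs of the determinants of all $(e+1)$-tuples of its vertices, up to one global sign.
\end{theorem}

Odd dimensions are reached by a standard operation, see \cite{JL05}.

\begin{definition}[one-point suspension]
Let $z$ be a vertex of a polytope $Q\subset\R^e$.
The \emph{one-point suspension} $\Sigma Q\subset\R^{e+1}$ is the convex hull of $z'=(z,1)$, $z''=(z,-1)$ and the points $(p,0)$ for all vertices $p\neq z$.
\end{definition}

\begin{proposition}\label{susp}
Let $Q$ be a simplicial neighborly $e$-polytope.
\begin{enumerate}[\rm i)]
\item The vertex figure of $\Sigma Q$ at either of $z',z''$ is $Q$, with the other one in the role of $z$.
\item $\Sigma Q$ is a simplicial neighborly $(e+1)$-polytope.
\item If $Q$ is inscribable, then so is $\Sigma Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For i), project from $z'$ or $z''$ to $\R^e\times\{0\}$.
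This hyperplane separates $z'$ from $z''$, so every facet contains one of the two, and ii) follows from i).
For iii), inscribe $Q$ in the unit sphere and move $z$ slightly into the open ball.
This keeps the combinatorial type, as $Q$ is simplicial.
Then let $z',z''$ be the two points of the unit sphere in $\R^{e+1}$ that project to $z$.
\end{proof}

\subsection{Gadgets on the moment curve}
Let $\gamma(s)=(1,s,\dots,s^e)$.
These vectors, ordered by $s$, form a positive sequence.

\begin{construction}\label{gadgets}
Choose finitely many real \emph{base parameters} and finitely many \emph{gadgets}, each given by five real numbers $t<t'$, $a$ and $b<b'$.
All chosen numbers must be distinct.
For each gadget, no chosen number may lie between $t$ and $t'$, or between $b$ and $b'$.
Each base parameter $s$ gives a \emph{base vertex} $\gamma(s)$.
For a small $\eta>0$, each gadget gives the five vertices
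\begin{align*}
c_1&=\gamma(t)-2\eta\gamma(t')+2\eta^2\gamma(b)+\eta^3\gamma(a),\\
c_2&=\gamma(t)-\eta\gamma(t')+\eta^2\gamma(b),\\
c_3&=\gamma(t),\\
c_4&=\gamma(t)+\eta\gamma(t'),\\
c_5&=\gamma(t)+2\eta\gamma(t')+\eta^3\gamma(a)+\eta^4\gamma(b').
\end{align*}
We order all vertices by their parameters, placing $c_1<\dots<c_5$ at $t$.
The \emph{mark} of the triples $c_1c_2c_3$ and $c_3c_4c_5$ is $a$.
The mark of the other eight triples is $b$.
\end{construction}

\begin{proposition}\label{signs}
For all sufficiently small $\eta$ the following holds.
\begin{enumerate}[\rm i)]
\item The vertices form a balanced set. Two base vertices with no chosen number between their parameters are inseparable.
\item Any $e+1$ vertices, at most two from each gadget, have positive determinant when taken in increasing order.
\item Let $c_i<c_j<c_l$ be a triple with mark $f$ and let $T$ be a tuple of $e-2$ base vertices. Then $\det(c_i,c_j,c_l,T)$ has the sign of $\det(\gamma(t),\gamma(t'),\gamma(f),T)$.
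\end{enumerate}
\end{proposition}
\begin{proof}
As $\eta\to0$ we have $c_i\to\gamma(t)$ and $(c_j-c_i)/((j-i)\eta)\to\gamma(t')$.
This gives ii).
For $i<j<l$ put
\[
\Delta_{ijl}=(l-j)c_i-(l-i)c_j+(j-i)c_l.
\]
Then $\eta^{-3}\Delta_{123}$ and $\eta^{-3}\Delta_{345}$ tend to $\gamma(a)$.
The other eight triples satisfy $i<3<l$, and for them $\eta^{-2}\Delta_{ijl}$ tends to a positive multiple of $\gamma(b)$.
This gives iii).
We also note that
\[
\Gamma:=-c_1+2c_2-2c_4+c_5=\eta^4\gamma(b').
\]

For i), consider a set of $e+2$ vertices.
For each gadget, we replace the vertices it contributes by another basis of their span, chosen to converge to points of the curve.
A single vertex is kept.
If there are at least two, we start with one vertex and one rescaled difference, which tend to $\gamma(t)$ and $\gamma(t')$.
We complete the basis with rescaled versions of the vectors in the second column of the following table.
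\begin{center}
\begin{tabular}{l|l|l|l}
indices & further vectors & their limits & signs on the vertices\\\hline
$i$ & & & $\sigma_t$\\
$i,j$ & & & $-\sigma_{t'},\ \sigma_{t'}$\\
$i,j,l$ & $\Delta_{ijl}$ & $\gamma(f)$ & $\sigma_f,\ -\sigma_f,\ \sigma_f$\\
$1,2,3,l$ & $\Delta_{123},\ \Delta_{23l}$ & $\gamma(a),\ \gamma(b)$ & $\sigma_a,\ -\sigma_a,\ \sigma_a,\ \sigma_b$\\
$l,3,4,5$ & $\Delta_{345},\ \Delta_{l34}$ & $\gamma(a),\ \gamma(b)$ & $\sigma_b,\ \sigma_a,\ -\sigma_a,\ \sigma_a$\\
$1,2,4,5$ & $\Gamma,\ \Delta_{124}$ & $\gamma(b'),\ \gamma(b)$ & $-\sigma_{b'},\ \sigma_{b'},\ -\sigma_{b'},\ \sigma_{b'}$\\
$1,2,3,4,5$ & $\Gamma,\ \Delta_{123},\ \Delta_{234}$ & $\gamma(b'),\ \gamma(a),\ \gamma(b)$ & $-\sigma_{b'},\ \sigma_{b'},\ \sigma_a,\ -\sigma_{b'},\ \sigma_{b'}$
\end{tabular}
\end{center}
The new vectors converge to $e+2$ distinct points of the curve.
For small $\eta$ they therefore have a unique dependence, whose coefficients converge to non-zero numbers that alternate along the curve.
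Let $\sigma_s$ be the sign of the coefficient belonging to $\gamma(s)$.
We have $\sigma_t=-\sigma_{t'}$ and $\sigma_b=-\sigma_{b'}$ whenever both signs occur.

Now rewrite the dependence in terms of the vertices.
The sign at each vertex is decided by the highest power of $1/\eta$ that contributes to it, and the result is shown in the last column.
In every row, the sum of these signs equals the sum of the signs $\sigma_s$ belonging to the gadget.
So the total sum of signs is still $0$.
The signs at base vertices are unchanged, which proves the claim on inseparability.
\end{proof}

\subsection{Short triples}
\begin{definition}[short]
Let $S$ be a set of $D-2$ members of a positive sequence in $\R^D$.
A triple $(x,y,w)$ of further members is \emph{short} with respect to $S$ if the expansion
\[
y=\alpha x+\beta w+\sum_{s\in S}\mu_s s
\]
satisfies $|\beta|\le\eps$ and $|\mu_s|\leq\eps$ for all $s\in S$.
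\end{definition}

\begin{proposition}\label{select}
There is a number $m=m(D)$ with the following property.
Every positive sequence of $m$ vectors in $\R^D$ contains, possibly after reversing its order, a set $S$ of $D-2$ members and further members $y_1<\dots<y_5$ such that
\begin{enumerate}[\rm i)]
\item no member of $S$ lies between $y_1$ and $y_5$, and an even number of them precede $y_1$;
\item $(y_i,y_j,y_l)$ is short with respect to $S$ for all $i<j<l$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a basis $E$ among the members that maximizes $[E]$.
The coordinates $\lambda_s(p)$, $s\in E$, of every member $p$ then lie in $[-1,1]$.
If $m$ is large, the pigeonhole principle gives a subsequence $J$, disjoint from $E$ and as long as we wish, such that
\begin{itemize}
\item no member of $E$ lies between two members of $J$;
\item one and the same $s_*\in E$ maximizes $|\lambda_s(p)|$ for all $p\in J$;
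\item each ratio $\kappa_s=\lambda_s/\lambda_{s_*}\in[-1,1]$ varies by at most $\eps/2$ on $J$.
\end{itemize}
The set $E\setminus\{s_*\}$ has odd size, so it has an odd number of members on exactly one side of $J$.
Delete one member on that side and call the rest $S$.
Then $S$ has an even number of members on each side of $J$.

Expand $y=\alpha x+\beta w+\sum\mu_ss$ for distinct $x,y,w\in J$.
Comparing the coordinates at $s_*$ and at $s$ gives
\[
\mu_s=\lambda_{s_*}(y)\bigl(\kappa_s(y)-\kappa_s(x)\bigr)-\beta\lambda_{s_*}(w)\bigl(\kappa_s(w)-\kappa_s(x)\bigr).
\]
Hence $(x,y,w)$ is short as soon as $|\beta|\le\eps$.
Abbreviating $[Sxy]$ to $[xy]$, we have $|\beta|=[xy]/[xw]$.

Color a triple $x<y<w$ of $J$ red if $[xy]\le\eps[xw]$, blue if it is not red and $[yw]\le\eps[xw]$, and green otherwise.
Five members with only red triples prove the claim.
So do five members with only blue triples, after reversing the order.
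By Ramsey's theorem it remains to bound the length of a subsequence $p<x_1<\dots<x_N<u$ with only green triples.

Put $\tau(x)=[px]/[xu]$.
For $x<y$ among the $x_i$, relation \eqref{ptolemy} gives
\[
[xy][pu]=[xu][yu]\bigl(\tau(y)-\tau(x)\bigr).
\]
In particular $\tau$ is increasing.
For $x<y<w$ among the $x_i$ we get
\[
\eps<\frac{[xy]}{[xw]}=\frac{[yu]}{[wu]}\cdot\frac{\tau(y)-\tau(x)}{\tau(w)-\tau(x)},\qquad
\eps<\frac{[yw]}{[xw]}=\frac{[yu]}{[xu]}\cdot\frac{\tau(w)-\tau(y)}{\tau(w)-\tau(x)}.
\]
Here $[yu]/[wu]<1/\eps$ because $y<w<u$ is green.
Also $[yu]/[xu]<[py]/[px]<1/\eps$, because $\tau(x)<\tau(y)$ and $p<x<y$ is green.
So both quotients of differences of $\tau$ exceed $\eps^2$.
It follows that
\[
\tau(x_{i+1})-\tau(x_i)\ge\eps^2\bigl(\tau(x_N)-\tau(x_i)\bigr)\geq\eps^4\bigl(\tau(x_N)-\tau(x_1)\bigr)\qquad\text{for }1\le i<N.
\]
Summing over $i$ yields $N\le\eps^{-4}+1$.
\end{proof}

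\subsection{Estimates for convex weights}
The sphere will enter through the following notion.

\begin{definition}[convex weight]
Consider a positive sequence in $\R^D$.
A real function $\nu$ on its members is a \emph{convex weight} if
\[
\sum_{i=1}^{D+1}\mu_i\,\nu(p_i)>0
\]
for every dependence $\sum\mu_ip_i=0$ among members $p_1<\dots<p_{D+1}$ with $\mu_1>0$.
\end{definition}
Since $D$ is even, $\mu_1$ and $\mu_{D+1}$ have the same sign.
Reversing the order therefore does not affect this property.

\begin{proposition}\label{estimates}
Consider a positive sequence in $\R^D$ with a convex weight $\nu$.
Let $S$ and $y_1<\dots<y_5$ satisfy {\rm i)} and {\rm ii)} of Proposition~\ref{select}, and suppose that $\frac12\le\nu\le\frac32$ on $S\cup\{y_1,\dots,y_5\}$.
Let $\delta$ be another member.
\begin{enumerate}[\rm i)]
\item If $y_1<\delta<y_2$, then $\nu(\delta)>0$ and $\dfrac{[Sy_2\delta]}{[Sy_2y_3]}\le4\eps\,\nu(\delta)$.
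\item If $y_3<\delta<y_4$, then $\nu(\delta)>0$ and $\dfrac{[Sy_2\delta]}{[Sy_2y_3]}>\dfrac23\,\nu(\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y_1\le x<y<w\le y_5$ and $y=\alpha x+\beta w+\sum\mu_ss$.
In the dependence on $S\cup\{x,y,w\}$, the members $x,y,w$ are consecutive and $x$ is in an odd position.
Thus
\begin{equation}\label{convex}
\alpha>0,\qquad\beta>0,\qquad\nu(y)<\alpha\nu(x)+\beta\nu(w)+\sum_{s\in S}\mu_s\nu(s).
\end{equation}

i) For $p\in\{y_1,\delta\}$, expand $y_2$ in the basis $\{p,y_3\}\cup S$.
The coefficient at $s\in\{y_3\}\cup S$ has absolute value $[Tpy_2]/[Tps]$, where $T=(\{y_3\}\cup S)\setminus\{s\}$.
By \eqref{mono} this is smaller for $p=\delta$ than for $p=y_1$.
So the triple $(\delta,y_2,y_3)$ is short.
Write $y_2=\alpha\delta+\beta y_3+\sum\mu_ss$.
Then \eqref{convex} gives
\[
\alpha\nu(\delta)>\tfrac12-\tfrac32(D-1)\eps>\tfrac14.
\]
Hence $\nu(\delta)>0$ and $[Sy_2\delta]/[Sy_2y_3]=\beta/\alpha\le4\eps\nu(\delta)$.

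ii) The same argument with $y_3,y_4,y_5$ in place of $y_1,y_2,y_3$ shows that $\nu(\delta)>0$.
Now write
\[
\delta=\alpha y_3+\beta y_4+\sum\mu_ss,\qquad y_3=\alpha'y_2+\beta'y_4+\sum\mu'_ss.
\]
For $s\in S$ and $T=\{y_3\}\cup(S\setminus\{s\})$, Cramer's rule and \eqref{mono} give
\[
\frac{|\mu_s|}{\beta}=\frac{[T\delta y_4]}{[T\delta s]}<\frac{[Ty_2y_4]}{[Ty_2s]}=\frac{|\mu_s'|}{\beta'}\le\frac{\eps}{\beta'}.
\]
Using \eqref{convex} and $\beta'+(D-2)\eps\le1$, we get
\[
\nu(\delta)<\tfrac32\Bigl(\alpha+\beta+(D-2)\eps\frac{\beta}{\beta'}\Bigr)\le\tfrac32\Bigl(\alpha+\frac\beta{\beta'}\Bigr).
\]
Finally, $\beta'=[Sy_2y_3]/[Sy_2y_4]$, so
\[
[Sy_2\delta]=\alpha[Sy_2y_3]+\beta[Sy_2y_4]=\Bigl(\alpha+\frac{\beta}{\beta'}\Bigr)[Sy_2y_3].\qedhere
\]
\end{proof}

\section{Results}
\subsection{A non-inscribable neighborly polytope}
\begin{construction}\label{poly}
Let $m=m(D)$ be as in Proposition~\ref{select}.
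We apply Construction~\ref{gadgets} with the following order of vertices.
\begin{itemize}
\item First comes a base vertex $z$. It is followed by $21e^3$ \emph{blocks}.
\item Each block consists of $m$ base vertices, followed by $m^{D+1}+1$ \emph{rounds}. The \emph{gaps} of the block are the $m-1$ open intervals between its consecutive base parameters.
\item Each round consists of gadgets. For every other block $Y$ and every ordered pair $(A,B)$ of distinct gaps of $Y$, it contains one gadget with $a\in A$ and $b,b'\in B$.
\end{itemize}
By Proposition~\ref{signs}, a sufficiently small $\eta$ yields a simplicial neighborly $e$-polytope, which we call $P_e$.
\end{construction}

\begin{theorem}\label{obstruction}
Let $Q$ be a simplicial neighborly $e$-polytope whose vertices include those of $P_e$.
Then neither $Q$ nor its one-point suspension $\Sigma Q$ at $z$ is inscribable.
\end{theorem}
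\begin{proof}
By Proposition~\ref{susp} it suffices to treat $\Sigma Q$.
Assume that we have an inscribed realization, and project it stereographically from $z''$.
This turns the other vertices into points of $\R^e$.
We denote them by the names of the corresponding vertices of $Q$, so that $z'$ becomes $z$.
Up to a linear isomorphism and positive factors, the vertices of the inscribed polytope are represented in $V=\R^{e+2}$ by the vectors
\[
\hat p=(1,p,\|p\|^2)\qquad\text{and}\qquad\omega=(0,0,1),
\]
where $\omega$ stands for $z''$.

The quotients $V/\R\omega$ and $V/\R\hat z$ contain the two vertex figures.
By Proposition~\ref{susp} and Theorem~\ref{rigid}, in each of them the signs of all determinants agree with those in $Q$, up to a global sign.
In the second quotient, $\omega$ plays the role of $z$.
From now on we use only the vertices of $P_e$.

\medskip\noindent\textbf{Step 1: two well separated blocks.}
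Let $h$ be an affine function on $\R^e$.
Say that $h$ \emph{cuts} a block if $h<0$ at one of its vertices and $h\geq0$ at another.
We claim that $h$ cuts at most $e$ blocks.
Otherwise, pick two such vertices from each of $e+1$ blocks.
They form a positive sequence by Proposition~\ref{signs}~ii).
On some $e+2$ of them, $h$ is alternately negative and non-negative.
This contradicts the alternating signs of their dependence.

Discard the at most $e^2$ blocks that are cut by one of the functions $p\mapsto p_i-z_i$.
Any two vertices $c,c'$ of a remaining block then satisfy
\begin{equation}\label{orthant}
(z-c)\cdot(z-c')\geq0.
\end{equation}
Among the remaining blocks, let $X$ be one of smallest diameter $\rho$ in the maximum norm.
Translate so that a vertex of $X$ is the origin.

Suppose that a remaining block has a vertex $p$ with $\|p\|_\infty<5e\rho$.
This block has another vertex at distance at least $\rho/2$ from $p$ in the maximum norm.
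So it is cut by one of the $e(20e+1)$ functions $p\mapsto p_i-j\rho/2$ with $j\in\mathbb Z$ and $|j|\le10e$.
There are thus at most $e^2(20e+1)$ such blocks.
Since $e^2+e^2(20e+1)<21e^3$, some block $Y\ne X$ satisfies
\begin{equation}\label{far}
\|y\|\geq5e\rho\geq5\|c\|\qquad\text{for all $y\in Y$ and $c\in X$.}
\end{equation}
From now on $Y$ denotes the sequence of the $m$ base vertices of this block.
We represent $y\in Y$ by the vector $\hat y/\|y\|^2$, which we also call $y$.

\medskip\noindent\textbf{Step 2: convex weights.}
By a \emph{pair} we mean a set $L=\{c_i,c_j\}$, $i<j$, of two vertices of one gadget of $X$.
Let
\[
W_L=V/\lin(\hat c_i,\hat c_j,\hat z,\omega).
\]
This space has dimension $D$, and $Y$ is a positive sequence in it by Proposition~\ref{signs}~ii).
We write $[\,\cdot\,]_L$ for absolute determinants in $W_L$.
They are computed in $V/\R\omega$ by appending $\hat c_i,\hat c_j,\hat z$.

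Let $\nu_L$ be the linear function on $V$ with
\[
\nu_L(\hat p)=(p-c_i)\cdot(p-c_j),\qquad\nu_L(\omega)=1.
\]
It vanishes at $\hat c_i$ and $\hat c_j$.
By \eqref{orthant} we have $\nu_L(\hat z)\geq0$.
By \eqref{far} we have $|\nu_L-1|\le\frac25+\frac1{25}<\frac12$ on $Y$.

Suppose that the marks of the gadget lie in gaps of $Y$, and let $c_l$ be a third vertex of the gadget.
Put $\delta=-\hat c_l$ if $i<l<j$, and $\delta=\hat c_l$ otherwise.
Let $Y_\delta$ be the sequence $Y$ with $\delta$ inserted into the gap that contains the mark of the triple.
We claim that
\begin{equation}\label{claim}
\text{$Y_\delta$ is a positive sequence in $W_L$, and $\nu_L$ is a convex weight on it.}
\end{equation}

The sign of $\delta$ is chosen so that $\hat c_i\wedge\hat c_j\wedge\delta$ is the wedge product of the triple in increasing order.
Proposition~\ref{signs}~ii) and iii) therefore show that
\begin{itemize}
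\item $\hat z$ followed by $Y_\delta$ is a positive sequence in $V/\lin(\hat c_i,\hat c_j,\omega)$;
\item $\omega$ followed by $Y_\delta$ is a positive sequence in $V/\lin(\hat c_i,\hat c_j,\hat z)$.
\end{itemize}
Either statement implies that $Y_\delta$ is positive in $W_L$.
Now let $\sum\mu_rp_r=0$ in $W_L$, where $p_1<\dots<p_{D+1}$ are members of $Y_\delta$ and $\mu_1>0$.
Then for some $\theta,\theta'\in\R$ we have
\[
\sum\mu_rp_r\equiv\theta\hat z+\theta'\omega\qquad\text{modulo }\lin(\hat c_i,\hat c_j).
\]
Signs alternate in each of the two positive sequences above, so $\theta>0$ and $\theta'>0$.
Hence $\sum\mu_r\nu_L(p_r)=\theta\nu_L(\hat z)+\theta'>0$, which proves \eqref{claim}.

\medskip\noindent\textbf{Step 3: choosing a gadget.}
Fix a set $T$ of $D-1$ members of $Y$ and two further members $x<y$.
We claim that the ratio $[Tx]_L/[Ty]_L$ strictly decreases whenever $L$ is replaced by a pair from a later gadget of $X$.

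Let the two pairs be $p<q$ and $u<w$.
Together with $z$ and $Y$ they form a positive sequence in $V/\R\omega$, and $x,y$ lie on the same side of all four points.
Put $T'=T\cup\{z\}$.
Two applications of \eqref{ptolemy}, with common sets $T'\cup\{q\}$ and $T'\cup\{u\}$, give
\[
\frac{[T'pqx]}{[T'pqy]}>\frac{[T'qux]}{[T'quy]}>\frac{[T'uwx]}{[T'uwy]},
\]
as claimed.

Consider now the conditions $[Tx]_L\le\eps[Ty]_L$ on $L$, for all $T$ and all further members $x\ne y$ of $Y$.
There are at most $m^{D+1}$ of them.
By monotonicity, each takes both truth values within at most one round of $X$.
So there is a round in which all pairs satisfy exactly the same conditions.

Apply Proposition~\ref{select} to $Y$ in $W_L$ for one pair $L$ of this round.
We obtain $S$ and $y_1,\dots,y_5$, in increasing or in decreasing order.
By Cramer's rule, shortness of a triple is a conjunction of the conditions above.
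Thus the conclusion of Proposition~\ref{select} holds for \emph{all} pairs of the round, with the same $S$ and $y_1,\dots,y_5$.

Choose a gap $B$ between $y_1$ and $y_2$ and a gap $A$ between $y_3$ and $y_4$.
Let $c_1,\dots,c_5$ be the gadget of this round that belongs to $(A,B)$.
By Step 2, Proposition~\ref{estimates} applies to each of its pairs and each third vertex, if necessary after reversing $Y_\delta$.
Part i) applies to triples with mark $b$, and part ii) to triples with mark $a$.

\medskip\noindent\textbf{Step 4: the contradiction.}
In $V/\R\omega$ consider the determinants
\[
\langle ijl\rangle=\det(\hat c_i,\hat c_j,\hat c_l,\hat z,S,y_2),\qquad
\langle ij*\rangle=\det(\hat c_i,\hat c_j,y_3,\hat z,S,y_2).
\]
Choose the orientation so that $\langle ij*\rangle>0$ for all $i<j$, which is possible by Proposition~\ref{signs}~ii).
No member of $\{z,y_2\}\cup S$ lies between $A$ and $y_3$, and exactly one, namely $y_2$, lies between $B$ and $y_3$.
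By Proposition~\ref{signs}~iii), $\langle123\rangle$ and $\langle345\rangle$ are positive, while $\langle234\rangle$, $\langle124\rangle$ and $\langle245\rangle$ are negative.
The Grassmann--Pl\"ucker relations
\begin{align*}
\langle234\rangle\langle12*\rangle-\langle124\rangle\langle23*\rangle+\langle123\rangle\langle24*\rangle&=0,\\
\langle234\rangle\langle45*\rangle-\langle245\rangle\langle34*\rangle+\langle345\rangle\langle24*\rangle&=0
\end{align*}
therefore give
\begin{equation}\label{gp}
\frac{|\langle234\rangle|}{\langle24*\rangle}>\frac{\langle123\rangle}{\langle12*\rangle}
\qquad\text{and}\qquad
\frac{|\langle234\rangle|}{\langle24*\rangle}>\frac{\langle345\rangle}{\langle45*\rangle}.
\end{equation}
Each of these quotients has the form $[Sy_2\delta]_L/[Sy_2y_3]_L$.

Proposition~\ref{estimates}~i) for $L=\{c_2,c_4\}$ and $\delta=-\hat c_3$ gives
\[
\frac{|\langle234\rangle|}{\langle24*\rangle}\le4\eps\,(c_3-c_2)\cdot(c_4-c_3)\le4\eps\,\|c_3-c_2\|\,\|c_4-c_3\|.
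\]
Proposition~\ref{estimates}~ii) for $L=\{c_1,c_3\}$ and $\delta=-\hat c_2$ gives $(c_2-c_1)\cdot(c_3-c_2)>0$.
For $L=\{c_1,c_2\}$ and $\delta=\hat c_3$ it then gives
\[
\frac{\langle123\rangle}{\langle12*\rangle}>\tfrac23\,(c_3-c_1)\cdot(c_3-c_2)>\tfrac23\,\|c_3-c_2\|^2.
\]
In the same way, the pairs $\{c_3,c_5\}$ and $\{c_4,c_5\}$ give
\[
\frac{\langle345\rangle}{\langle45*\rangle}>\tfrac23\,\|c_4-c_3\|^2.
\]
Inserting these bounds into \eqref{gp}, we obtain
\[
\|c_3-c_2\|<6\eps\,\|c_4-c_3\|\qquad\text{and}\qquad\|c_4-c_3\|<6\eps\,\|c_3-c_2\|.
\]
Since $6\eps<1$, this is a contradiction.
\end{proof}

\subsection{Many non-inscribable neighborly polytopes in every dimension}
Theorem~\ref{obstruction} lets us add vertices to $P_e$ freely, as long as the polytope stays neighborly.
We do this with the following variant of the construction in \cite{P13}.

\begin{proposition}\label{chain}
Let $Z\cup\{v,v'\}\cup\{w_1,\dots,w_g\}$ be balanced, where $v,v'$ are inseparable and $|Z|\ge e+2$.
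Put
\[
u_i=v+i\eta v'+\eta^{g+2-i}w_i\qquad(1\le i\le g).
\]
For all sufficiently small $\eta>0$ the following holds.
\begin{enumerate}[\rm i)]
\item $Z\cup\{u_1,\dots,u_g\}$ is balanced, and inseparable members of $Z$ remain inseparable.
\item Let $i_1<\dots<i_r$ with $r\geq2$, and let $T$ be a tuple of $e+1-r$ members of $Z$. Then $\det(u_{i_1},\dots,u_{i_r},T)$ has the sign of $\det(v,v',w_{i_3},\dots,w_{i_r},T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We argue as for Proposition~\ref{signs}.
Replace $u_{i_1},\dots,u_{i_r}$ by the vectors $u_{i_1}$, $u_{i_2}-u_{i_1}$ and
\[
(i_j-i_2)u_{i_1}-(i_j-i_1)u_{i_2}+(i_2-i_1)u_{i_j}\qquad(3\le j\le r).
\]
After positive rescaling these tend to $v,v',w_{i_3},\dots,w_{i_r}$.
This proves ii).

For i), rewrite a dependence among the new vectors and members of $Z$ in terms of the $u_i$.
The members of $Z$ keep their signs from the limiting circuit.
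For $j\geq3$, the vector $u_{i_j}$ gets the sign of $w_{i_j}$.
If $r=1$, then $u_{i_1}$ gets the sign of $v$.
If $r\geq2$, then $u_{i_1}$ and $u_{i_2}$ get opposite signs, just as $v$ and $v'$ do.
Indeed, their coefficients are dominated by the term with $j=3$, or by the difference vector if $r=2$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq4$.
\begin{enumerate}[\rm i)]
\item For every sufficiently large $n$ there is a simplicial neighborly $d$-polytope with $n$ vertices that is not inscribable.
\item As $n\to\infty$, these polytopes have at least $n^{\lfloor d/2\rfloor n(1-o(1))}$ labeled combinatorial types.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $k=\lfloor d/2\rfloor$ and $e=2k$.

i) Add any number of base vertices at the end of Construction~\ref{poly}.
For small $\eta$ we get a simplicial neighborly $e$-polytope $Q$ whose vertices include those of a polytope $P_e$.
Take $Q$ if $d$ is even and $\Sigma Q$ if $d$ is odd.
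The claim follows from Theorem~\ref{obstruction} and Proposition~\ref{susp}.

ii) At the end of Construction~\ref{poly} add $k-1$ pairs $v_j,v_j'$ of consecutive base vertices, and then $g>2k$ further base vertices.
Each pair is inseparable by Proposition~\ref{signs}.
Choose linear orders $\pi_0,\dots,\pi_{k-1}$ of the labels $1,\dots,g$, all beginning with $1,2,\dots,2k$.
Label the last $g$ base vertices according to $\pi_0$.

For $j=1,\dots,k-1$ in turn, apply Proposition~\ref{chain} to the pair $v_j,v_j'$ and to the $g$ labeled vectors, listed in the order $\pi_j$.
Let $u_i$ inherit the label of $w_i$.
The result is a simplicial neighborly $e$-polytope $Q$ whose vertices are those of $P_e$ and $g$ labeled ones.
By Theorem~\ref{obstruction}, neither $Q$ nor $\Sigma Q$ is inscribable.

We show that the orders can be recovered from $Q$.
Let $0\le j\le k-1$ and let $x,y>2k$ be labels.
Consider the determinant of the vertices labeled $1,\dots,2j,x,y$ together with a fixed tuple of $e-1-2j$ base vertices of $P_e$.
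Applying Proposition~\ref{chain}~ii) $j$ times replaces the labels $1,\dots,2j$ by fixed base vertices.
After that, the sign depends only on whether $x$ precedes $y$ in $\pi_{k-1-j}$, and it is different in the two cases.
This follows from one more application of Proposition~\ref{chain}~ii) if $j<k-1$, and from the order along the curve if $j=k-1$.

The determinants of the vertices of $P_e$ do not depend on the orders, so they fix the global sign.
By Theorem~\ref{rigid}, we obtain $((g-2k)!)^k$ different labeled types $Q$.
Their suspensions are different as well, since $Q$ is a vertex figure of $\Sigma Q$.
As $n-g$ depends only on $d$, this number is $n^{kn(1-o(1))}$.
\end{proof}

\end{document}
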